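\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsrefs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}

\begin{document}

\title[Uniformly smooth extensions]{Uniformly smooth extensions and a law of large numbers for gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a cubic polynomial on $\ell_1$ that does not coincide near the origin with any function whose derivative is uniformly continuous on the whole space. The extension theorem for real-valued smooth germs and Borel's theorem, in the form with bounded derivatives in which they hold on Hilbert spaces and on $C(K)$, fail on $\ell_1$ and $L_1$. The proof rests on a law of large numbers for gradients that is valid in every Banach space. This law also characterizes superreflexivity among Banach lattices of finite cotype, and it shows that Whitney's extension theorem fails for the unit ball of $\ell_1$, already in the classes $C^{1,\alpha}$ and $C^2$.
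\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Smooth extension theory asks when local data on a real Banach space $X$ come from a smooth function $f:X\to\R$. The data may be a germ at the origin, a sequence of derivatives at the origin, or a function on a convex open set. One usually wants the smoothness of $f$ to be uniform, and a mild requirement of this kind is that the Fr\'echet derivative satisfy
$$
    \lim_{t\to0}\,\sup_{\|x-y\|\leq t}\|Df(x)-Df(y)\|=0.
$$
Such functions are called \emph{uniformly smooth}, and they form the class $C^{1,+}(X)$. On $\R^n$, germs are extended by multiplying by a bump function, and the other two problems are solved by the theorems of Borel \cite{B1895} and Whitney \cite{W1934}.

In \cite{K1954}, Kurzweil showed that $\ell_1$ and $C[0,1]$ carry no continuously differentiable bump function; see also the work of Bonic and Frampton \cite{BF1966}. A uniformly smooth bump function exists exactly when $X$ is superreflexive, see \cite{DGZ1993}. Where good bump functions are available, much of the finite-dimensional theory survives. Wells \cite{W1973} proved Whitney's theorem of class $C^{1,1}$ in Hilbert space, although he also found that it fails there in class $C^3$. Borel's theorem holds on every space having a bump function with bounded derivatives of all orders, see \cite{W1973} and \cite{KM1997}*{Section 15}. Extension theorems for uniformly smooth functions on superreflexive spaces were obtained by Azagra and Mudarra \cite{AM2021} and by Johanis, Kry\v{s}tof, and Zaj\'i\v{c}ek \cite{JKZ2024}, who also treat convex open sets.

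Bump functions are not necessary, however. On $C(K)$, pointwise truncation defines a bounded map that equals the identity near the origin and has bounded derivatives of all orders. Atkin \cite{A2001} used such maps to extend smooth germs. Belitskii and Rayskin \cite{BR2019} developed the method under the name of \emph{blid maps} and deduced Borel's theorem from it. On Hilbert spaces and on $C(K)$ alike, every sequence of bounded symmetric multilinear forms is the sequence of derivatives at the origin of a function with bounded derivatives.

These results leave open whether the geometry of $X$ places any restriction on uniformly smooth extension of real-valued germs. The natural test space is $\ell_1$, where neither device is available. Their absence does not decide the matter, since the derivative of a function on $\ell_1$ takes values in $\ell_\infty$, where it can be truncated smoothly. To our knowledge, no real-valued smooth germ without a uniformly smooth extension has been exhibited on any Banach space. Our main result provides one, and shows that the obstruction is already present in the third derivative at a single point.

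\begin{thm}
\label{Main}
Let $X$ contain a complemented subspace isomorphic to $\ell_1$. There exist continuous homogeneous polynomials $P$ and $Q$ on $X$, of degrees two and three, with the following properties.
\begin{enumerate}
    \item If $f\in C^{1,+}(X)$ is twice differentiable at $0$ and $D^2f(0)=D^2P(0)$, then $f$ is neither Lipschitz nor bounded.
    \item No $f\in C^{1,+}(X)$ is three times differentiable at $0$ with $D^3f(0)=D^3Q(0)$.
\end{enumerate}
\end{thm}
\noindent This applies to every infinite-dimensional space $L_1(\mu)$. Theorem \ref{Main} is derived from a general property of gradients. Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent random signs. By work of Beck \cite{B1962}, the averages $\frac1N\sum_{s=1}^N\varepsilon_sx_s$ of unit vectors tend to zero uniformly only in spaces that do not contain the spaces $\ell_1^n$ uniformly. The gradient of a Lipschitz, uniformly smooth function behaves as if they always did.

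\begin{thm}
\label{LLN}
Let $X$ be any real Banach space. If $f\in C^{1,+}(X)$ is Lipschitz, then
$$
    \lim_{N\to\infty}\sup\,\E\Big\|Df\Big(x+\frac1N\sum_{s=1}^N\varepsilon_sx_s\Big)-Df(x)\Big\|=0,
$$
where the supremum is over all $x\in X$ and all $x_1,\ldots,x_N$ of norm at most one.
\end{thm}
\noindent The content of Theorem \ref{LLN} is that the norm is inside the expectation. Its conclusion can fail for a bounded map $X\to X^*$ with bounded derivatives of all orders that is not a gradient; see Remark \ref{Sharpness}.

For lattices, Theorem \ref{LLN} leads to a converse of the classical construction with bump functions.

\begin{thm}
\label{Lattices}
For a real Banach lattice $X$ of finite cotype, the following are equivalent:
\begin{enumerate}
    \item $X$ is superreflexive;
    \item every real $C^2$ function defined near $0$ agrees near $0$ with a member of $C^{1,+}(X)$;
    \item every continuous real polynomial on $X$ agrees near $0$ with a member of $C^{1,+}(X)$.
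\end{enumerate}
\end{thm}
\noindent The cotype assumption cannot be dropped, because $C(K)$ satisfies (2).

Our last application is local and assumes no global uniformity of the extension. Here $C^{k,\alpha}$ denotes the functions whose $k$th derivative is H\"older continuous with exponent $\alpha$.

\begin{thm}
\label{Ball}
Let $B$ be the open unit ball of $\ell_1$, let $k\geq1$, and let $0<\alpha\leq1$. There exists $f\in C^\infty(B)\cap C^{k,\alpha}(B)$ that has no $C^{k,\alpha}$ extension to any neighborhood of the first unit vector $e_1$. For every $m\geq2$, there exists $f\in C^\infty(B)$ with $D^mf$ uniformly continuous that has no $C^m$ extension to any neighborhood of $e_1$.
\end{thm}
\noindent We do not decide whether every $C^\infty$ germ on $\ell_1$ has a global $C^\infty$ extension when no uniformity at all is required, nor whether every formal power series on $\ell_1$ is the Taylor series of a $C^\infty$ germ.

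The proof of Theorem \ref{LLN} combines three classical ideas. The first is the method of many small steps from \cites{K1954,BF1966}, which we use in probabilistic form. The second is averaging over large boxes in a subspace, a finite version of the invariant mean argument of Lindenstrauss \cite{L1964}. The third is the Riesz product. The averaging removes all nonlinear terms of the Riesz product, and the small steps show that it leaves the linear terms almost unchanged.

Section \ref{Gradients} contains a local, quantitative form of the law of large numbers (Theorem \ref{LocalLLN}) and the proof of Theorem \ref{LLN}. Section \ref{Extensions} contains the applications to polynomials (Theorem \ref{Main}), to lattices (Theorem \ref{Lattices}), and to the unit ball of $\ell_1$ (Theorem \ref{Ball}).

\section{Gradients of Lipschitz functions}
\label{Gradients}

\subsection{Definitions and notation}

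All spaces and functions are real, and all derivatives are Fr\'echet derivatives. We write $B_R$ for the open ball of radius $R$ centered at the origin. A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\lim_{t\to0}\omega(t)=0$. We say that $Df$ \emph{has modulus} $\omega$ on a convex open set if
$$
    \|Df(x)-Df(y)\|\leq\omega(\|x-y\|)
$$
there. In that case
\begin{equation}\label{Taylor}
    |f(u+v)-f(u)-Df(u)v|\leq\|v\|\,\omega(\|v\|)
\end{equation}
whenever $u$ and $u+v$ lie in the set. By subdividing segments, one sees that the derivative of each $f\in C^{1,+}(X)$ has a modulus on $X$. It follows from \eqref{Taylor} that a bounded member of $C^{1,+}(X)$ is Lipschitz.

Given a modulus $\omega$, a number $L>0$, and a positive integer $n$, define
$$
    \rho(L,n):=\inf_{0<\sigma\leq1}\Big(2\omega(\sigma)+\frac{2L}{\sigma}\,\omega\Big(\frac Ln\Big)\Big).
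$$
Choosing first $\sigma$ and then $n$, we get
\begin{equation}\label{rholimit}
    \lim_{n\to\infty}\rho(L,n)=0\qquad\text{for every }L>0.
\end{equation}

For a positive integer $M$, let $\mathcal{O}_M$ be the family of subsets of $\{1,\ldots,M\}$ of odd cardinality. It has $2^{M-1}$ members. Given signs $\varepsilon_1,\ldots,\varepsilon_M$, we put $\varepsilon_S:=\prod_{t\in S}\varepsilon_t$. Given $b^1,\ldots,b^M\in\{-1,1\}^N$, we define $b^S\in\{-1,1\}^N$ by $b^S_s:=\prod_{t\in S}b^t_s$.

\subsection{Technical results}

The first lemma says that a derivative in a \emph{fixed} direction is, on average, insensitive to a sum of many small independent perturbations.

\begin{lemma}
\label{SmallSteps}
Suppose that $Df$ has modulus $\omega$ on $B_R\subseteq X$. Let $Z_1,\ldots,Z_n$ be independent, finitely valued random vectors in $X$ with $\E Z_i=0$ and $\|Z_i\|\leq L/n$, and set $Z:=\sum_{i=1}^nZ_i$. If $\|x\|+L+1<R$ and $\|y\|\leq1$, then
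$$
    |\E\,Df(x+Z)y-Df(x)y|\leq\rho(L,n).
$$
\end{lemma}

\begin{proof}
Fix $0<\sigma\leq1$ and let $x'$ be either $x$ or $x+\sigma y$. Apply \eqref{Taylor} with $u=x'+Z_1+\cdots+Z_{i-1}$ and $v=Z_i$. By independence, $\E\,Df(u)Z_i=0$. Summing over $i$ gives
$$
    |\E f(x'+Z)-f(x')|\leq L\,\omega(L/n).
$$
Subtracting the two instances of this estimate, we obtain
$$
    \Big|\E\,\frac{f(x+Z+\sigma y)-f(x+Z)}{\sigma}-\frac{f(x+\sigma y)-f(x)}{\sigma}\Big|\leq\frac{2L}{\sigma}\,\omega\Big(\frac Ln\Big).
$$
By \eqref{Taylor}, each difference quotient is within $\omega(\sigma)$ of the corresponding directional derivative. It remains to take the infimum over $\sigma$.
\end{proof}

The second lemma is the usual estimate for the odd part of a Riesz product.

\begin{lemma}
\label{Riesz}
Let $x_1,\ldots,x_N\in X$ have norm at most one, and put $w(b):=\frac1N\sum_{s=1}^Nb_sx_s$ for $b\in\{-1,1\}^N$. If $b^1,\ldots,b^M\in\{-1,1\}^N$ are fixed and $\varepsilon_1,\ldots,\varepsilon_M$ are independent random signs, then
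$$
    \E\Big\|\sum_{S\in\mathcal{O}_M}\varepsilon_Sw(b^S)\Big\|\leq1.
$$
\end{lemma}

\begin{proof}
The sum equals $\frac1N\sum_{s=1}^Nc_sx_s$, where
$$
    c_s=\frac12\prod_{t=1}^M(1+\varepsilon_tb^t_s)-\frac12\prod_{t=1}^M(1-\varepsilon_tb^t_s).
$$
Both products are nonnegative and have mean one. Hence $\E|c_s|\leq1$.
\end{proof}

\subsection{The law of large numbers}

In the next theorem the direction of differentiation is allowed to depend on the perturbation. The price is that $f$ must be Lipschitz on a much larger ball.

\begin{thm}
\label{LocalLLN}
Let $L\geq1$, let $M$ and $N$ be positive integers, and put $A:=4^ML$ and $R:=A+L+2$. Suppose that on $B_R\subseteq X$ the derivative $Df$ has modulus $\omega$ and satisfies $\|Df\|\leq K$. If $x_1,\ldots,x_N\in X$ have norm at most one, then
\begin{equation}\label{quantitative}
    \E\Big\|Df\Big(\frac1N\sum_{s=1}^N\varepsilon_sx_s\Big)-Df(0)\Big\|
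    \leq\frac{3K}{L}+2\omega\Big(\frac LM\Big)+2\rho(L,M)+2\rho(A,N).
\end{equation}
\end{thm}

\begin{proof}
Define $w(b)$ as in Lemma \ref{Riesz}. For every $b\in\{-1,1\}^N$, fix a vector $y(b)$ with $\|y(b)\|\leq1$, and set
$$
    \gamma:=2^{-N}\sum_{b\in\{-1,1\}^N}\big(Df(w(b))-Df(0)\big)y(b).
$$
The left side of \eqref{quantitative} is the supremum of $\gamma$ over all such choices, so it is enough to estimate $\gamma$.

Put $h:=L/M$ and $T:=2^ML$. We use the following random variables, all mutually independent:
\begin{itemize}
    \item vectors $b^1,\ldots,b^M$, uniformly distributed in $\{-1,1\}^N$;
    \item random signs $\varepsilon_1,\ldots,\varepsilon_M$;
    \item numbers $\xi_S$ for $S\in\mathcal{O}_M$, uniformly distributed in $[0,1]$ if $|S|=1$ and in $[0,T]$ if $|S|\geq3$.
\end{itemize}
Write $w_S:=w(b^S)$, $w_t:=w(b^t)$, $y_t:=y(b^t)$, and $\xi_t:=\xi_{\{t\}}$. Define
$$
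    U:=\sum_{S\in\mathcal{O}_M}\xi_Sw_S,\qquad Y:=h\sum_{t=1}^M\varepsilon_ty_t,\qquad G(u):=f(u+Y)-f(u).
$$
For all values of the variables, $\|U\|\leq\sum_S\xi_S\leq A$ and $\|Y\|\leq L$. The random function $G$ does not depend on the numbers $\xi_S$, and for $\|u\|\leq A$ it satisfies
\begin{equation}\label{Gbounds}
    |G(u)|\leq KL\quad\text{and}\quad\|DG(u)\|\leq2K.
\end{equation}
We estimate the quantities
$$
    I_S:=\E\big[\varepsilon_S\,DG(U)w_S\big],\qquad S\in\mathcal{O}_M.
$$

By \eqref{Gbounds} and Lemma \ref{Riesz}, applied conditionally on $b^1,\ldots,b^M$,
$$
    \sum_{S\in\mathcal{O}_M}I_S=\E\Big[DG(U)\sum_{S\in\mathcal{O}_M}\varepsilon_Sw_S\Big]\leq2K.
$$
Since $DG(U)w_S$ is the partial derivative of $G(U)$ with respect to $\xi_S$, integration in $\xi_S$ and \eqref{Gbounds} give $|I_S|\leq2KL/T$ whenever $|S|\geq3$. There are at most $2^{M-1}$ such sets, and therefore
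\begin{equation}\label{upper}
    \sum_{t=1}^MI_{\{t\}}\leq3K.
\end{equation}

We now bound each term of \eqref{upper} from below. Fix $t$, and put $U_t:=U-\xi_tw_t$ and $Y_t:=Y-h\varepsilon_ty_t$. Integration in $\xi_t$ gives
$$
    I_{\{t\}}=\E\big[\varepsilon_t\big(G(w_t+U_t)-G(U_t)\big)\big].
$$
The terms $f(w_t+U_t)$ and $f(U_t)$ are independent of $\varepsilon_t$ and make no contribution. Hence
\begin{equation}\label{difference}
    I_{\{t\}}=J_1-J_0,\quad\text{where}\quad J_\theta:=\E\big[\varepsilon_tf(\theta w_t+U_t+Y)\big].
\end{equation}
Let $\theta\in\{0,1\}$. We approximate $J_\theta$ in three steps.

First, apply \eqref{Taylor} with $u=\theta w_t+U_t+Y_t$ and $v=h\varepsilon_ty_t$. The sign $\varepsilon_t$ is independent of $u$, so
\begin{equation}\label{step1}
    \big|J_\theta-h\,\E\,Df(\theta w_t+U_t+Y_t)y_t\big|\leq h\,\omega(h).
\end{equation}

Second, condition on all the vectors $b^1,\ldots,b^M$ and all the numbers $\xi_S$. Then $\theta w_t+U_t$ is a fixed vector of norm at most $A$, and $y_t$ is fixed. The vector $Y_t$ is a sum of $M$ independent vectors of mean zero and norm at most $L/M$, one of which is zero. Lemma \ref{SmallSteps} yields
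\begin{equation}\label{step2}
    \big|\E\,Df(\theta w_t+U_t+Y_t)y_t-\E\,Df(\theta w_t+U_t)y_t\big|\leq\rho(L,M).
\end{equation}

Third, condition only on $b^t$ and on the numbers $\xi_S$. Then $w_t$ and $y_t$ are fixed, and
$$
    U_t=\sum_{s=1}^NZ_s,\quad\text{where}\quad Z_s:=\frac1N\Big(\sum_{S\in\mathcal{O}_M,\ S\neq\{t\}}\xi_Sb^S_s\Big)x_s.
$$
The vector $Z_s$ depends only on the signs $b^r_s$ with $r\neq t$, so $Z_1,\ldots,Z_N$ are conditionally independent. Each set $S$ in the sum contains an index other than $t$, so $Z_s$ has conditional mean zero. Also $\|Z_s\|\leq A/N$, and $\|\theta w_t\|+A+1<R$. By Lemma \ref{SmallSteps},
\begin{equation}\label{step3}
    \big|\E\,Df(\theta w_t+U_t)y_t-\E\,Df(\theta w_t)y_t\big|\leq\rho(A,N).
\end{equation}

Since $\E\big[(Df(w_t)-Df(0))y_t\big]=\gamma$, the relations \eqref{difference}--\eqref{step3} imply
$$
    I_{\{t\}}\geq h\big(\gamma-2\omega(h)-2\rho(L,M)-2\rho(A,N)\big).
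$$
We sum over $t$, use $Mh=L$, and compare with \eqref{upper}. This proves \eqref{quantitative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
All translates $f(x+\cdot)$ satisfy the hypotheses of Theorem \ref{LocalLLN} for every $R$, with the same $K$ and $\omega$. Let first $N\to\infty$, then $M\to\infty$, and then $L\to\infty$ in \eqref{quantitative}. By \eqref{rholimit}, the right side tends to zero.
\end{proof}

Linearizing gives a restriction on second derivatives in an arbitrary Banach space.

\begin{cor}
\label{Hessians}
Let $f\in C^{1,+}(X)$ be Lipschitz and twice differentiable at $x$. Then the operator $H:=D^2f(x):X\to X^*$ satisfies
$$
    \lim_{N\to\infty}\ \sup_{\|x_s\|\leq1}\E\Big\|\frac1N\sum_{s=1}^N\varepsilon_sHx_s\Big\|=0.
$$
\end{cor}

\begin{proof}
Given $\eta>0$, choose $\delta>0$ so that $g(v):=\delta^{-2}f(x+\delta v)$ satisfies
$$
    \|Dg(v)-Dg(0)-Hv\|\leq\eta\qquad\text{for }\|v\|\leq1.
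$$
Theorem \ref{LLN}, applied to $g$, shows that the upper limit in question is at most $\eta$.
\end{proof}

\section{Extension problems}
\label{Extensions}

\subsection{Notation and definitions}

Let $E_N$ be the $\ell_1$ space whose coordinates are indexed by the disjoint union of $\{1,\ldots,N\}$ and $\{-1,1\}^N$. We denote its unit vectors by $e_s$ and $e_b$, and define the quadratic form
$$
    P_N(v):=\sum_{s=1}^N\sum_{b\in\{-1,1\}^N}b_sv_sv_b,\qquad v\in E_N.
$$
Then $|P_N(v)|\leq\|v\|^2$ and $DP_N(0)=0$, while for every $b\in\{-1,1\}^N$,
\begin{equation}\label{large}
    DP_N\Big(\frac1N\sum_{s=1}^Nb_se_s\Big)e_b=1.
\end{equation}
Let $E$ be the $\ell_1$ sum of the spaces $E_N$, and let $P$ be the quadratic form on $E$ obtained by adding the forms $P_N$. Again $|P(v)|\leq\|v\|^2$. On $\R\oplus_1E$, define
$$
    Q(z,v):=zP(v).
$$
Both $E$ and $\R\oplus_1E$ are isometric to $\ell_1$.

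A Banach lattice satisfies an \emph{upper $p$-estimate} if $\|\sum u_i\|\leq C(\sum\|u_i\|^p)^{1/p}$ for all finite disjoint families $\{u_i\}$. It satisfies a \emph{lower $q$-estimate} if $(\sum\|u_i\|^q)^{1/q}\leq C\|\sum u_i\|$ for all such families. Changing the signs of disjoint vectors does not change the norm of their sum, so cotype $q$ implies a lower $q$-estimate. We use three standard facts from \cite{LT1979}*{Sections 1.a, 1.c, and 1.f}.
\begin{enumerate}
    \item[(a)] A Banach lattice containing no copy of $c_0$ is order complete, and so each of its bands is the range of a band projection.
    \item[(b)] A Banach lattice with an upper $p$-estimate for some $p>1$ and a lower $q$-estimate for some $q<\infty$ is superreflexive.
    \item[(c)] If a Banach lattice has no upper $p$-estimate for any $p>1$, then for each $n$ it contains disjoint vectors $u_1,\ldots,u_n$ such that $\frac12\sum|a_i|\leq\|\sum a_iu_i\|\leq\sum|a_i|$ for all scalars $a_i$.
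\end{enumerate}

\subsection{Technical results}

The following consequence of Theorem \ref{LocalLLN} has constants that do not depend on the dimension.

\begin{lemma}
\label{NoTruncation}
For every $K>0$ and every modulus $\omega$, there exist $R=R(K,\omega)\geq2$ and $N_0$ with the following property. If $N\geq N_0$, then there is no function $g$ on $B_R\subseteq E_N$ such that $\|Dg\|\leq K$, $Dg$ has modulus $\omega$, and $g=P_N$ on $B_2$.
\end{lemma}

\begin{proof}
Choose $L$, then $M$, and then $N_0$ so that the right side of \eqref{quantitative} is less than one for all $N\geq N_0$. Let $R$ be the radius in Theorem \ref{LocalLLN}. If $g$ existed, then by \eqref{large} the left side of \eqref{quantitative}, with $f=g$ and $x_s=e_s$, would be at least one.
\end{proof}

To treat lattices, we place all the spaces $\R\oplus_1E_N$ on disjoint bands.

\begin{lemma}
\label{Blocks}
Let $X$ be a Banach lattice of cotype $q<\infty$ that is not superreflexive, and let $d_1,d_2,\ldots$ be positive integers. There exist operators $V_N:\ell_1^{d_N}\to X$ of norm at most one and operators $W_N:X\to\ell_1^{d_N}$ such that $W_NV_N$ is the identity, $W_{N'}V_N=0$ for $N'\neq N$, and
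$$
    \sum_{N=1}^\infty\|W_Nx\|^q\leq C\|x\|^q\qquad\text{for all }x\in X.
$$
\end{lemma}

\begin{proof}
Since $X$ has finite cotype, it contains no copy of $c_0$, and (a) applies. Call a band \emph{large} if it has no upper $p$-estimate for any $p>1$. By (b), $X$ is large. If a large band is the sum of finitely many disjoint bands, then one of them is large. Otherwise, we could project a disjoint family onto each of these bands and add the resulting estimates, using the smallest of their exponents.

Start with $X_0:=X$. Given a large band $X_{N-1}$, choose $d_N+1$ disjoint vectors in it as in (c). Split $X_{N-1}$ into the bands generated by each of the first $d_N$ vectors and the band complementary to their sum. Each of these $d_N+1$ bands contains exactly one of the vectors. Let $X_N$ be a large one among them, and call the vectors in the other bands $u_{N,1},\ldots,u_{N,d_N}$. All the vectors $u_{N,i}$ obtained in this way are pairwise disjoint.

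Set $V_Na:=\sum_ia_iu_{N,i}$. Let $\pi_{N,i}$ be the projection onto the band generated by $u_{N,i}$, and put $\pi_N:=\sum_i\pi_{N,i}$. By (c) and the Hahn--Banach theorem, there is $\varphi_N\in X^*$ with $\|\varphi_N\|\leq2$ and $\varphi_N(u_{N,i})=1$ for every $i$. Define
$$
    W_Nx:=\big(\varphi_N(\pi_{N,i}x)\big)_{i=1}^{d_N}.
$$
The required identities follow from disjointness. For a suitable choice of signs,
$$
    \|W_Nx\|=\varphi_N\Big(\sum_i\pm\pi_{N,i}x\Big)\leq2\|\pi_Nx\|.
$$
The vectors $\pi_Nx$ are disjoint, and their finite sums have norm at most $\|x\|$. The lower $q$-estimate completes the proof.
\end{proof}

\subsection{Extension of polynomials}

\begin{proof}[Proof of Theorem \ref{Main}]
It is enough to treat $X=\ell_1$. Indeed, in general there are operators $V:\ell_1\to X$ and $W:X\to\ell_1$ such that $WV$ is the identity. We then compose the polynomials with $W$ and a hypothetical function $f$ with $V$.

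For (1), we work on $E$. Since $P$ is quadratic, the operator $D^2P(0):E\to E^*$ is the map $v\mapsto DP(v)$. By \eqref{large}, it violates the conclusion of Corollary \ref{Hessians}. Thus $f$ is not Lipschitz, and hence it is not bounded.

For (2), we work on $\R\oplus_1E$. Suppose that such an $f$ exists. Polynomials of degree at most two are uniformly smooth, so we may subtract from $f$ its Taylor polynomial of degree two. Taylor's formula for $Df$ then gives
\begin{equation}\label{jet}
    \|Df(x)-DQ(x)\|=o(\|x\|^2)\qquad\text{as }x\to0.
\end{equation}
Let $\omega$ be a modulus for $Df$. For $\delta>0$, define
$$
    g(v):=\delta^{-3}\big(f(\delta,\delta v)-f(0,\delta v)\big),\qquad v\in E.
$$
Then $\|Dg\|\leq\delta^{-2}\omega(\delta)$, and $Dg$ has modulus $t\mapsto2\delta^{-2}\omega(\delta t)$. So Theorem \ref{LLN} applies to $g$.

The same formula with $Q$ in place of $f$ produces $P$. By \eqref{jet}, we can therefore fix $\delta$ so small that $\|Dg(v)-DP(v)\|\leq\frac14$ for $\|v\|\leq1$. It follows from \eqref{large} that, for the unit vectors $e_s$ of $E_N\subseteq E$,
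$$
    \Big\|Dg\Big(\frac1N\sum_{s=1}^Nb_se_s\Big)-Dg(0)\Big\|\geq\frac12
$$
for all $N$ and all $b\in\{-1,1\}^N$. This contradicts Theorem \ref{LLN}.
\end{proof}

\begin{rem}
\label{Sharpness}
The form $P$ shows that the Lipschitz assumption in Theorem \ref{LLN} is needed. It is also essential that $Df$ is a gradient. Applying the sine function to each coordinate of $DP(v)\in E^*=\ell_\infty$ gives a bounded map with bounded derivatives of all orders. By \eqref{large}, this map does not satisfy the conclusion of Theorem \ref{LLN}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Lattices}]
Assume (1). By Enflo's theorem \cite{E1972}, $X$ has an equivalent uniformly smooth norm. Composing it with a smooth function of one variable gives a function $\psi\in C^{1,+}(X)$ that equals one near the origin and is supported in an arbitrarily small ball. If $f$ is $C^2$ near $0$, then $f$, $Df$, and $D^2f$ are bounded on some ball $B_r$. When $\psi$ is supported in $B_{r/2}$, the product $\psi f$, extended by zero, belongs to $C^{1,+}(X)$. This proves (2), and (2) clearly implies (3).

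Suppose now that $X$ is not superreflexive. Choose an integer $q\geq3$ such that $X$ has cotype $q$. Apply Lemma \ref{Blocks} with $\ell_1^{d_N}=\R\oplus_1E_N$, and define
$$
    \Phi(x):=\sum_{N=1}^\infty\Phi_N(W_Nx),\quad\text{where}\quad\Phi_N(z,v):=z^{q-2}P_N(v).
$$
By H\"older's inequality and Lemma \ref{Blocks}, the corresponding series of $q$-linear forms converges pointwise to a bounded $q$-linear form. Thus $\Phi$ is a continuous polynomial, and $\Phi\circ V_N=\Phi_N$ for every $N$.

Assume that $f\in C^{1,+}(X)$ agrees with $\Phi$ on $B_{3\delta}$, and let $\omega$ be a modulus for $Df$. Set
$$
    g_N(v):=\delta^{-q}\big(f(V_N(\delta,\delta v))-f(V_N(0,\delta v))\big),\qquad v\in E_N.
$$
Then $g_N=P_N$ on $B_2$. On all of $E_N$, we have $\|Dg_N\|\leq\delta^{1-q}\omega(\delta)$, and $Dg_N$ has modulus $t\mapsto2\delta^{1-q}\omega(\delta t)$. These bounds do not depend on $N$, which contradicts Lemma \ref{NoTruncation}. Hence (3) fails.
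\end{proof}

\subsection{Extension from the unit ball}

Near a vertex, the unit ball of $\ell_1$ is a cone on which the distance to the vertex is comparable to a linear functional. Polynomials can therefore be truncated inside the ball, and we use Lemma \ref{NoTruncation} to show that the truncations cannot be continued outside it.

\begin{proof}[Proof of Theorem \ref{Ball}]
Identify $\ell_1$ with $\R\oplus_1E$, and give the point $(1-z,v)$ the coordinates $(z,v)$. In these coordinates $e_1$ is the origin. If $\Gamma:=\{(z,v):\|v\|<z\}$, then
$$
    \Gamma\cap\{z<1\}\subseteq B\subseteq\Gamma.
$$
Choose a smooth function $\chi$ with compact support in $(1,k+3)$ such that $\chi(z)=z^k/k!$ on $[2,k+2]$. Then
\begin{equation}\label{kdifference}
    \sum_{j=0}^k(-1)^{k-j}\binom kj\chi(2+j)=1.
\end{equation}
Put $u(z,v):=\chi(z)P(v)$. Since $\|v\|<k+3$ on the part of its support lying in $\Gamma$, each derivative of $u$ is bounded on $\Gamma$.

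Let $R_n$ be the radius given by Lemma \ref{NoTruncation} for $K=n^2$ and $\omega(t)=2n^2t^\alpha$. Choose positive numbers $r_n$ such that
\begin{equation}\label{radii}
    (R_n+k+3)r_n<\frac1n\quad\text{and}\quad(k+3)r_{n+1}<r_n,
\end{equation}
and define
$$
    f(z,v):=\sum_{n=1}^\infty\frac{r_n^{k+\alpha}}{n}\,u\Big(\frac z{r_n},\frac v{r_n}\Big),\qquad(z,v)\in B.
$$
The $n$th term is supported where $r_n<z<(k+3)r_n$, and these intervals are disjoint. Therefore $f\in C^\infty(B)$, and for each $j\geq0$,
\begin{equation}\label{size}
    \|D^jf(z,v)\|\leq C_j\,\eta(z)\,z^{k+\alpha-j},
\end{equation}
where $0\leq\eta\leq1$ and $\eta(z)\to0$ as $z\to0$.

We check that $f\in C^{k,\alpha}(B)$. Take two points of $B$ at distance $d$, with first coordinates $z$ and $z'$. If $\min\{z,z'\}\geq d$, then \eqref{size} gives $\|D^{k+1}f\|\leq Cd^{\alpha-1}$ on the segment joining them. Otherwise $z,z'\leq2d$, and $\|D^kf\|\leq Cd^\alpha$ at both points. In either case, the values of $D^kf$ differ by at most $Cd^\alpha$.

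Suppose that $F$ is a function on a ball $\mathcal{U}$ centered at $e_1$, that $D^kF$ is $\alpha$-H\"older on $\mathcal{U}$ with constant $C_F$, and that $F=f$ on $\mathcal{U}\cap B$. Fix an integer $n\geq C_F$ such that $1/n$ is smaller than the radius of $\math{U}$, and define
$$
    F_n(z,v):=n\,r_n^{-k-\alpha}F(r_nz,r_nv),\qquad g(v):=\sum_{j=0}^k(-1)^{k-j}\binom kjF_n(2+j,v).
$$
By \eqref{radii}, $F_n$ is defined on $[2,k+2]\times B_{R_n}$, so $g$ is defined on $B_{R_n}\subseteq E$. If $\|v\|<2$ and $0\leq j\leq k$, then $r_n(2+j,v)\in\mathcal{U}\cap B$, and hence $F_n(2+j,v)=\chi(2+j)P(v)$. By \eqref{kdifference}, $g=P$ on $B_2$.

The map $H:=\partial_z^{k-1}D_vF_n$ is $\alpha$-H\"older with constant $nC_F\leq n^2$. Writing $k-1$ of the differences as integrals, we have
$$
    Dg(v)=\int_{[0,1]^{k-1}}\big(H(3+t_1+\cdots+t_{k-1},v)-H(2+t_1+\cdots+t_{k-1},v)\big)\,dt,
$$
with no integration when $k=1$. Thus $\|Dg\|\leq n^2$ on $B_{R_n}$, and $Dg$ has modulus $2n^2t^\alpha$ there. For large $N$, the restriction of $g$ to $E_N$ contradicts Lemma \ref{NoTruncation}. This proves the first assertion.

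For the second, take $k=m-1$ and $\alpha=1$. By \eqref{size}, $D^mf(z,v)$ tends to zero uniformly as $z\to0$, and $D^mf$ is Lipschitz on $B\cap\{z>c\}$ for each $c>0$. Hence $D^mf$ is uniformly continuous on $B$. A $C^m$ extension of $f$ would have a bounded $m$th derivative on some ball centered at $e_1$. It would then be of class $C^{m-1,1}$ on that ball, which we have just excluded.
\end{proof}

\end{document}
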